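\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lu}{L^{2}_{uloc}}
\newcommand{\Cb}{C^{\infty}_{b}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{A short proof of global existence for the critical dissipative surface quasi-geostrophic equation with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Lazar's theorem that the critical dissipative surface quasi-geostrophic equation has a global weak solution for every datum $\theta_0=\Lambda^s w_0$ in $\Lambda^{s}(H^{s}_{uloc}(\RR^2))\cap L^\infty(\RR^2)$, $1/2<s<1$. The $H^s_{uloc}$ energy estimate for $w$ is replaced by Duhamel's formula and Young's inequality. The approximate solutions come from linear equations, so that neither a truncation of the data nor a global regularity theorem is needed. The same proof covers all $0<s<1$.

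\section{Introduction}

This note concerns the Cauchy problem for the critical dissipative surface quasi-geostrophic equation in the plane:
\begin{equation*}
(SQG):\quad\left\{
\begin{aligned}
&\partial_{t}\theta+u\cdot\nabla\theta+\Lambda\theta=0,\\
&u=\mathcal{R}^\perp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta),\\
&\theta(0,x)=\theta_{0}(x),
\end{aligned}
\right.
\end{equation*}
where $\Lambda=(-\Delta)^{1/2}$ and $\mathcal R_j=\partial_j\Lambda^{-1}$. Global weak solutions were constructed by Resnick \cite{Resnick} for data in $L^2$, and by Marchand \cite{Marchand} for data in $L^p$, $4/3<p<\infty$, or in $\dot H^{-1/2}$. Global regularity for large data is much harder. It is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. Abidi and Hmidi \cite{AH} obtained global well-posedness in $\dot B^0_{\infty,1}$.

When $\theta$ is only bounded, $\mathcal R^\perp\theta$ is defined only up to a constant. Lazar \cite{L1} removed this ambiguity by writing $\theta=\Lambda^s w$ with $w\in H^s_{uloc}$ and $u=\mathcal R^\perp\Lambda^s w$, and he proved global existence for $1/2<s<1$. He truncates and mollifies the data, solves the resulting problem by the theorem of Abidi and Hmidi, and proves a local $H^s$ energy inequality for $w$. In \cite{L2} he refined this inequality to get global existence for $1/4\le s\le 1/2$ and local existence for $0<s<1/4$. Albritton and Bradshaw \cite{AB} remove the ambiguity in another way, by imposing a rotational symmetry.

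The work closest to ours in method is that of Ambrose, Aschoff, Cozzi and Kelliher \cite{AACK2} on the inviscid equation with $\theta_0\in L^\infty$ and $u_0\in\Lu$. They start from the global non-decaying solutions of the subcritical equation built in \cite{AACK1}, and they bound the velocity in $\Lu$ by means of the maximum principle and a Littlewood--Paley form of Serfati's identity. Like them, we use non-decaying viscous approximations and pair the maximum principle with an integral identity. \\

We prove the following theorem. For $1/2<s<1$ it is the main theorem of \cite{L1}. The spaces and the notion of weak solution are recalled in Section 2.

\begin{theo}\label{main}
Fix $0<s<1$, and let $\theta_0=\Lambda^s w_0\in L^\infty(\RR^2)$ with $w_0\in H^s_{uloc}(\RR^2)$. Then $(SQG)$ has a global weak solution $\theta=\Lambda^s w$ such that, for every $T<\infty$,
$$
\theta\in L^\infty([0,T],\Lu)\cap (L^{2}([0,T],\dot H^{1/2}))_{uloc},
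$$
$$
w\in L^\infty([0,T],H^{s}_{uloc})\cap (L^{2}([0,T],\dot H^{s+1/2}))_{uloc}.
$$
It satisfies $\Vert\theta\Vert_{L^\infty}\le\Vert\theta_0\Vert_{L^\infty}$ and
$$
\Vert w\Vert^{2}_{L^{\infty}([0,T],H^{s}_{uloc})}\le c\,e^{CT},
$$
with $c$ and $C$ depending only on $\Vert\theta_0\Vert_{L^\infty}$ and $\Vert w_0\Vert_{H^s_{uloc}}$.
\end{theo}

The idea is the following. The function $w$ solves
$$
\partial_t w+\Lambda w=-\Lambda^{-s}\nabla\cdot(u\theta).
$$
By the maximum principle, $\theta$ may be regarded as a bounded coefficient. The velocity is bounded in $\Lu$ by a multiple of $\Vert\theta\Vert_{L^\infty}+\Vert w\Vert_{\Lu}$, with no derivative on $w$. So the right-hand side costs only $1-s$ derivatives, while the dissipation gains one. Duhamel's formula then gives a linear integral inequality for $\Vert w\Vert_{\Lu}$ with the locally integrable kernel $t^{s-1}$.

\begin{rema}
This argument uses no cancellation between $u$ and $\theta$, so it still works when the velocity is computed from $w$ at a slightly earlier time. With such a delay, a device we borrow from Caffarelli, Kohn and Nirenberg \cite{CKN}, the approximate problem is a succession of linear equations. As a result, no theorem on $(SQG)$ is used in the proof. Apart from elementary analysis, we quote only the Aubin--Lions lemma.
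\end{rema}

Section 2 contains the definitions and one commutator estimate. In Section 3 we construct the approximate solutions and bound them uniformly. In Section 4 we pass to the limit.

\section{Preliminaries and notations}

Fix $\phi_0\in\mathcal D(\RR^2)$ with $0\le\phi_0\le1$, $\phi_0(x)=1$ for $|x|\le2$ and $\phi_0(x)=0$ for $|x|\ge3$. Let $B=\{\phi_0(\cdot-k),\ k\in\ZZ^2\}$. The constants implied by $\lesssim$ depend only on $\phi_0$ and on the exponents involved. We set
$$
\Vert f\Vert_{\Lu}=\sup_{x_0\in\RR^2}\Vert f\Vert_{L^2(\{|x-x_0|<1\})},\qquad
\Vert f\Vert_{H^s_{uloc}}=\sup_{\phi\in B}\Vert\phi f\Vert_{H^s},
$$
$$
\Vert f\Vert^2_{(L^2([0,T],\dot H^a))_{uloc}}=\sup_{\phi\in B}\int_0^T\!\!\int\phi\,|\Lambda^a f|^2\,dx\,dt .
$$
These are the spaces of \cite{L1}. By a covering argument, the first norm is equivalent to $\sup_{\phi\in B}\Vert\phi f\Vert_{L^2}$, and replacing $\phi$ by $\phi^2$ in the last one gives an equivalent quantity. Minkowski's inequality gives Young's inequality in the form
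\begin{equation}\label{young}
\Vert g*f\Vert_{\Lu}\le\Vert g\Vert_{L^1}\Vert f\Vert_{\Lu}.
\end{equation}
We write $\Cb$ (resp.\ $W^{\infty,1}$) for the space of smooth functions on $\RR^2$ which are bounded (resp.\ integrable) together with all their derivatives. \\

By an \emph{operator of order $a$} we mean $A=\Lambda^a$ with $0<a<2$, or $A=\mathcal R_j\Lambda^a$ with $0<a<1$. In particular, $\Lambda^{-s}\partial_j=\mathcal R_j\Lambda^{1-s}$ has order $1-s$. These operators have the classical representation
\begin{equation}\label{kernel}
Af(x)=\int\big(f(x)-f(x-y)\big)K(y)\,dy,\qquad |K(y)|\lesssim|y|^{-2-a}.
\end{equation}
Here $K(y)=c_a|y|^{-2-a}$ with $c_a>0$ in the first case, and $K(y)=c_a'\,y_j|y|^{-3-a}$ in the second. When $a\ge1$ the integral is a principal value, which amounts to replacing $f(x-y)$ by $\frac12(f(x-y)+f(x+y))$.

By Taylor's formula, \eqref{kernel} gives $\Vert Af\Vert_{L^p}\lesssim\Vert f\Vert_{W^{2,p}}$ for $p=1,\infty$. Hence $A$ acts continuously on $\Cb$ and on $W^{\infty,1}$, where it commutes with derivatives and with convolutions by $L^1$ functions. For $f\in\Cb$ and $g\in W^{\infty,1}$ we have $\int gAf=\pm\int fAg$, the sign being the parity of $K$. Identities between multipliers, such as $\Lambda^s(\Lambda^{-s}\nabla)=\nabla$ or $\nabla\cdot\mathcal R^\perp\Lambda^s=0$, hold on $W^{\infty,1}$ by the Fourier transform, and therefore on $\Cb$ by duality.

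If $g\in\mathcal D(\RR^2)$, then \eqref{kernel} shows that $|Ag(x)|\le C_g(1+|x|)^{-2-a}$. Summing over unit squares, we also have
$$
\int_{|x|>r}|f(x)|\,(1+|x|)^{-2-a}\,dx\lesssim(1+r)^{-a}\Vert f\Vert_{\Lu},\qquad r\ge0 .
$$
Thus $\langle Af,g\rangle=\pm\int fAg$ defines a distribution $Af$ for every $f\in\Lu$. The same tail bound shows that if $(f_n)$ is bounded in $L^\infty([0,T],\Lu)$ and tends to $f$ weakly in $L^2_{loc}([0,T]\times\RR^2)$, then
\begin{equation}\label{weak}
\iint f_n\,A\eta\,dx\,dt\longrightarrow\iint f\,A\eta\,dx\,dt\qquad\text{for all }\eta\in\mathcal D([0,T)\times\RR^2).
\end{equation}

We ask a weak solution to satisfy both the equation for $\theta$ and the equation for $w$.

\begin{defi}
Suppose that $w$, $\theta=\Lambda^sw$ and $u=\mathcal R^\perp\Lambda^sw$ belong to $L^\infty([0,T],\Lu)$ for all $T<\infty$, and that $\theta$ is bounded. We call $\theta$ a global weak solution of $(SQG)$ if, for all $\eta\in\mathcal D([0,\infty)\times\RR^2)$,
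\begin{align}
\iint\Big(\theta\,(\partial_t\eta-\Lambda\eta)+\theta u\cdot\nabla\eta\Big)\,dx\,dt+\int\theta_0\,\eta(0)\,dx&=0,\label{wf1}\\
\iint\Big(w\,(\partial_t\eta-\Lambda\eta)+\theta u\cdot\Lambda^{-s}\nabla\eta\Big)\,dx\,dt+\int w_0\,\eta(0)\,dx&=0.\label{wf2}
\end{align}
\end{defi}

We need a single commutator estimate. Versions of the two inequalities below also appear in \cite{L1}.

\begin{lemm}\label{comm}
Let $f\in\Cb$, let $\phi\in B$, and let $A$ be an operator of order $a<1$. Then
\begin{equation}\label{c1}
\Vert A(\phi f)-\phi Af\Vert_{L^2}\lesssim\Vert f\Vert_{\Lu}.
\end{equation}
Consequently,
\begin{equation}\label{c2}
\Vert f\Vert_{H^s_{uloc}}+\Vert\mathcal R^\perp\Lambda^sf\Vert_{\Lu}\lesssim\Vert\Lambda^sf\Vert_{L^\infty}+\Vert f\Vert_{\Lu}.
\end{equation}
\end{lemm}

\noindent{\bf Proof.} By \eqref{kernel},
$$
\big(A(\phi f)-\phi Af\big)(x)=\int\big(\phi(x)-\phi(x-y)\big)f(x-y)K(y)\,dy .
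$$
For fixed $y$, the function $\phi-\phi(\cdot-y)$ is supported in two balls of radius $3$, and its modulus is $\lesssim\min(1,|y|)$. Since $\int\min(1,|y|)\,|y|^{-2-a}\,dy<\infty$, Minkowski's inequality gives \eqref{c1}. Next, Plancherel's theorem and \eqref{c1} with $A=\Lambda^s$ give
$$
\Vert\mathcal R^\perp\Lambda^s(\phi f)\Vert_{L^2}=\Vert\Lambda^s(\phi f)\Vert_{L^2}\lesssim\Vert\Lambda^sf\Vert_{L^\infty}+\Vert f\Vert_{\Lu}.
$$
This bounds $\Vert\phi f\Vert_{H^s}$. By \eqref{c1} with $A=\mathcal R_j\Lambda^s$, it also bounds $\Vert\phi\,\mathcal R^\perp\Lambda^sf\Vert_{L^2}$. \qed

\section{Uniform bounds and the energy inequality}

\subsection{The linear equation}

Let $0<\ep\le1$, and let $G_t$ be the kernel of $e^{t(\ep\Delta-\Lambda)}$. It is the convolution of two probability densities: the heat kernel at time $\ep t$, and the Poisson kernel
$$
P_t(x)=t^{-2}P_1(x/t),\qquad P_1(x)=\frac1{2\pi}(1+|x|^2)^{-3/2}.
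$$
Since $P_1\in W^{\infty,1}$, scaling gives $\Vert AP_t\Vert_{L^1}=t^{-a}\Vert AP_1\Vert_{L^1}<\infty$ for $A$ of order $a$. Putting $\nabla$ on the heat kernel and $\Lambda^{-s}\nabla$ on the Poisson kernel, we get
\begin{equation}\label{G}
\Vert G_t\Vert_{L^1}=1,\qquad\Vert\nabla G_t\Vert_{L^1}\lesssim(\ep t)^{-1/2},\qquad\Vert\Lambda^{-s}\nabla G_t\Vert_{L^1}\lesssim t^{s-1}.
\end{equation}
The last bound is uniform in $\ep$.

On $\Cb$ we have the multiplier identity $G_t*f-f=\int_0^tG_\tau*(\ep\Delta-\Lambda)f\,d\tau$. So Duhamel's principle holds in its usual form: if $f\in\Cb$ and $F\in C([0,T],\Cb)$, then $h(t)=G_t*f+\int_0^tG_{t-\tau}*F(\tau)\,d\tau$ belongs to $C^1([0,T],\Cb)$ and solves $\partial_th+\Lambda h-\ep\Delta h=F$, $h(0)=f$.

The next lemma is standard, and we prove it for completeness.

\begin{lemm}[maximum principle]\label{lin}
Let $f\in\Cb$, and let $v\in C([0,T],\Cb)$ be a divergence-free vector field. The equation
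$$
\theta(t)=G_t*f-\int_0^tG_{t-\tau}*\nabla\cdot(v\theta)(\tau)\,d\tau
$$
has a unique solution in $C([0,T],\Cb)$, and $\Vert\theta(t)\Vert_{L^\infty}\le\Vert f\Vert_{L^\infty}$ for $0\le t\le T$.
\end{lemm}

\noindent{\bf Proof.} Move the derivative onto $G_{t-\tau}$, and give $C([0,T],C^m_b)$ the norm $\sup_te^{-\mu t}\Vert\theta(t)\Vert_{C^m_b}$. By \eqref{G}, the integral term is a linear operator on this space, of norm at most $C(m,v,\ep)\mu^{-1/2}$. Taking $\mu$ large, we obtain a unique solution for each $m\ge0$. By uniqueness for $m=0$, it does not depend on $m$. It satisfies $\mathcal L\theta=0$, where $\mathcal L=\partial_t+v\cdot\nabla+\Lambda-\ep\Delta$.

The function $\psi(x)=(1+|x|^2)^{1/4}$ is globally $\frac12$-H\"older and has bounded first and second derivatives. Hence $\Lambda\psi$, defined by \eqref{kernel}, is bounded, and we can choose $\kappa>\sup|\mathcal L\psi|$. For $\delta>0$, the function $z=\pm\theta-\delta(\psi+\kappa t)$ satisfies $\mathcal Lz<0$. It attains its maximum on $[0,T]\times\RR^2$, because $\psi$ tends to infinity. At a maximum point with $t>0$ we would have $\partial_tz\ge0$, $\nabla z=0$, $\Lambda z\ge0$ and $\Delta z\le0$, which contradicts $\mathcal Lz<0$. So the maximum is attained at $t=0$, and $z\le\Vert f\Vert_{L^\infty}$. We conclude by letting $\delta\to0$. \qed

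\subsection{The critical SQG equation with a delayed velocity}

From now on, $M=\Vert\theta_0\Vert_{L^\infty}$ and $N_0=M+\Vert w_0\Vert_{\Lu}$. Let $\rho_\ep=\ep^{-2}\rho(\cdot/\ep)$, where $\rho\in\mathcal D(\RR^2)$ is nonnegative with integral one. The functions $w_{0,\ep}=\rho_\ep*w_0$ and $\theta_{0,\ep}=\rho_\ep*\theta_0=\Lambda^sw_{0,\ep}$ belong to $\Cb$, and
$$
\Vert\theta_{0,\ep}\Vert_{L^\infty}\le M,\qquad\Vert w_{0,\ep}\Vert_{\Lu}\le\Vert w_0\Vert_{\Lu}.
$$
We put $w_\ep(t)=w_{0,\ep}$ for $t\le0$. For $t\ge0$ we consider the system $(SQG)_\ep$:
\begin{align}
u_\ep(t)&=\mathcal R^\perp\Lambda^sw_\ep(t-\ep),\label{a1}\\
\theta_\ep(t)&=G_t*\theta_{0,\ep}-\int_0^tG_{t-\tau}*\nabla\cdot(u_\ep\theta_\ep)(\tau)\,d\tau,\label{a2}\\
w_\ep(t)&=G_t*w_{0,\ep}-\int_0^tG_{t-\tau}*\Lambda^{-s}\nabla\cdot(u_\ep\theta_\ep)(\tau)\,d\tau.\label{a3}
\end{align}
This system has a unique solution in $C([0,\infty),\Cb)$. Indeed, suppose that $w_\ep$ is known up to time $n\ep$, where $n\ge0$. On $[0,(n+1)\ep]$, formula \eqref{a1} gives a divergence-free field $u_\ep$, Lemma \ref{lin} then gives $\theta_\ep$, and formula \eqref{a3} gives $w_\ep$. By the uniqueness in Lemma \ref{lin}, each step extends the previous one.

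Applying $\Lambda^s$ to \eqref{a3} produces the right-hand side of \eqref{a2}. With Lemma \ref{lin}, this gives
\begin{equation}\label{max}
\Lambda^sw_\ep(t)=\theta_\ep(t),\qquad\Vert\theta_\ep(t)\Vert_{L^\infty}\le M\qquad(t\ge0).
\end{equation}
By Duhamel's principle, we have in the classical sense
\begin{equation}\label{pde}
\partial_t\theta_\ep+\nabla\cdot(u_\ep\theta_\ep)+\Lambda\theta_\ep=\ep\Delta\theta_\ep,\qquad
\partial_tw_\ep+\Lambda^{-s}\nabla\cdot(u_\ep\theta_\ep)+\Lambda w_\ep=\ep\Delta w_\ep .
\end{equation}

\subsection{Bounds for $w_\ep$ and for the velocity}

The following estimate is the main step of the proof.

\begin{prop}\label{key}
There is $\lambda>0$, depending only on $s$ and $M$, such that for all $t\ge0$ and $0<\ep\le1$,
\begin{equation}\label{bound}
\Vert w_\ep(t)\Vert_{H^s_{uloc}}+\Vert u_\ep(t)\Vert_{\Lu}\lesssim N_0\,e^{\lambda t}.
\end{equation}
\end{prop}

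\noindent{\bf Proof.} Let $N(t)=M+\Vert w_\ep(t)\Vert_{\Lu}$. Fix $T>0$ and $\lambda>0$, and set $Y=\sup_{0\le t\le T}e^{-\lambda t}N(t)$, which is finite. Since $w_\ep$ is constant for $t\le0$, \eqref{c2} and \eqref{max} give
\begin{equation}\label{Y}
\Vert w_\ep(t)\Vert_{H^s_{uloc}}+\Vert u_\ep(t)\Vert_{\Lu}\lesssim N(t)+N(t-\ep)\le2Ye^{\lambda t},\qquad0\le t\le T.
\end{equation}
In \eqref{a3}, we move $\Lambda^{-s}\nabla$ onto $G_{t-\tau}$ and use \eqref{young}, \eqref{G}, \eqref{max} and \eqref{Y}. We obtain
$$
N(t)\le N_0+C_sM\int_0^t(t-\tau)^{s-1}\,Ye^{\lambda\tau}\,d\tau\le N_0+C_sM\,\Gamma(s)\lambda^{-s}\,Ye^{\lambda t}.
$$
Choose $\lambda$ so that $C_sM\,\Gamma(s)\lambda^{-s}\le1/2$. Then $Y\le N_0+Y/2$, that is, $Y\le2N_0$. As $T$ is arbitrary, \eqref{bound} follows from \eqref{Y}. \qed

\subsection{The energy inequality}

Since $u_\ep$ is now under control, we need an energy inequality only for $\theta_\ep$.

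\begin{prop}\label{energy}
For all $\phi\in B$ and $0<\ep\le1$,
\begin{equation}\label{en}
\frac12\frac d{dt}\Vert\phi\theta_\ep\Vert^2_{L^2}+\Vert\Lambda^{1/2}(\phi\theta_\ep)\Vert^2_{L^2}\lesssim M^2\big(1+\Vert u_\ep\Vert_{\Lu}\big).
\end{equation}
\end{prop}

\noindent{\bf Proof.} We drop the index $\ep$ and multiply the first equation in \eqref{pde} by $\phi^2\theta$. Using $\nabla\cdot u=0$ and $2\theta\Delta\theta\le\Delta(\theta^2)$, we find
$$
\frac12\frac d{dt}\Vert\phi\theta\Vert^2_{L^2}+\int\phi^2\theta\,\Lambda\theta\,dx\le\frac12\int\theta^2\big(u\cdot\nabla(\phi^2)+\ep\Delta(\phi^2)\big)\,dx\lesssim M^2\big(1+\Vert u\Vert_{\Lu}\big).
$$
For the dissipation we use the classical localization formula for $\Lambda$ (compare \cite{LY}), which is obtained as follows. Write $Df=f(x)-f(y)$. Symmetrizing \eqref{kernel} gives
$$
\int g\,\Lambda f\,dx=\frac{c_1}2\iint\frac{Df\,Dg}{|x-y|^3}\,dx\,dy,\qquad f\in\Cb,\ g\in\mathcal D(\RR^2),
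$$
and the double integral converges absolutely. Expanding both sides, one checks that
$$
D\theta\,D(\phi^2\theta)=\big(D(\phi\theta)\big)^2-\theta(x)\theta(y)\,(D\phi)^2 .
$$
Therefore
$$
\int\phi^2\theta\,\Lambda\theta\,dx\ge\Vert\Lambda^{1/2}(\phi\theta)\Vert^2_{L^2}-M^2\Vert\Lambda^{1/2}\phi_0\Vert^2_{L^2},
$$
which proves \eqref{en}. \qed \\

We integrate \eqref{en} in time and use \eqref{bound}, and then \eqref{c1} with $A=\Lambda^{1/2}$. This gives
\begin{equation}\label{half}
\sup_{\phi\in B}\int_0^T\Big(\Vert\phi\theta_\ep\Vert^2_{H^{1/2}}+\Vert\phi\,\Lambda^{1/2}\theta_\ep\Vert^2_{L^2}\Big)\,dt\lesssim M^2\big(1+T+TN_0e^{\lambda T}\big).
\end{equation}

\section{Passage to the limit ($\ep\rightarrow0$)}

We now prove Theorem \ref{main}. We use the Aubin--Lions lemma in the following form \cite[Corollary 4]{Simon}. \emph{Let $X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact and the second continuous. A family which is bounded in $L^2([0,T],X_0)$, and whose time derivatives are bounded in $L^1([0,T],X_1)$, is relatively compact in $L^2([0,T],X)$.}

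Let $\phi\in B$ and $g\in\mathcal D(\RR^2)$. Since $\Vert\Lambda(\phi g)\Vert_{L^1}\lesssim\Vert\phi g\Vert_{W^{2,1}}\lesssim\Vert g\Vert_{H^2}$, equation \eqref{pde} gives
$$
\Big|\int g\,\partial_t(\phi\theta_\ep)\,dx\Big|=\Big|\int\theta_\ep\,(u_\ep\cdot\nabla-\Lambda+\ep\Delta)(\phi g)\,dx\Big|\lesssim M\big(1+\Vert u_\ep\Vert_{\Lu}\big)\Vert g\Vert_{H^2}.
$$
Thus $\partial_t(\phi\theta_\ep)$ is bounded in $L^\infty([0,T],H^{-2})$. Take for $X_0$ the functions of $H^{1/2}$ supported in $\operatorname{supp}\phi$, and take $X=L^2$ and $X_1=H^{-2}$. By \eqref{half} and the lemma, the family $(\phi\theta_\ep)$ is relatively compact in $L^2([0,T]\times\RR^2)$.

Using also \eqref{bound} and \eqref{half}, we find by a diagonal argument over $\phi\in B$ and $T\in\mathbb N$ a sequence $\ep\to0$ along which, in $L^2_{loc}([0,\infty)\times\RR^2)$,
$$
\theta_\ep\to\theta\ \text{ strongly},\qquad w_\ep\rightharpoonup w,\quad u_\ep\rightharpoonup u,\quad\Lambda^{1/2}\theta_\ep\rightharpoonup\zeta\ \text{ weakly}.
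$$
By lower semicontinuity of the norms, applied for each of the countably many $\phi\in B$, we have for every $T<\infty$
\begin{equation}\label{lim}
\begin{gathered}
\Vert w\Vert_{L^\infty([0,T],H^s_{uloc})}+\Vert u\Vert_{L^\infty([0,T],\Lu)}\lesssim N_0e^{\lambda T},\\
\Vert\theta\Vert_{L^\infty}\le M,\qquad\sup_{\phi\in B}\int_0^T\Vert\phi\zeta\Vert^2_{L^2}\,dt<\infty .
\end{gathered}
\end{equation}

Let us identify these limits. The delayed functions $w_\ep(\cdot-\ep)$ are bounded in $L^\infty([0,T],\Lu)$. They also tend weakly to $w$, as one sees by moving the time shift onto the test function. So \eqref{weak} allows us to pass to the limit in the relations
$$
\theta_\ep=\Lambda^sw_\ep,\qquad u_\ep=\mathcal R^\perp\Lambda^sw_\ep(\cdot-\ep),\qquad\Lambda^{1/2}\theta_\ep=\Lambda^{s+1/2}w_\ep,
$$
and we obtain
$$
\theta=\Lambda^sw,\qquad u=\mathcal R^\perp\Lambda^sw,\qquad\zeta=\Lambda^{1/2}\theta=\Lambda^{s+1/2}w .
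$$
Hence \eqref{lim} contains all the bounds stated in Theorem \ref{main}, with $C=2\lambda$ and with $c$ a constant multiple of $(\Vert\theta_0\Vert_{L^\infty}+\Vert w_0\Vert_{H^s_{uloc}})^2$.

It remains to check the equations. By \eqref{pde}, the functions $\theta_\ep$, $w_\ep$, $u_\ep$ satisfy \eqref{wf1} and \eqref{wf2} with data $\theta_{0,\ep}$, $w_{0,\ep}$ and with the additional terms $\ep\iint\theta_\ep\Delta\eta$ and $\ep\iint w_\ep\Delta\eta$. These two terms tend to zero, and the data tend to $\theta_0$, $w_0$ in $L^2_{loc}$. The product $\theta_\ep u_\ep$ is bounded in $L^\infty([0,T],\Lu)$. One factor converges strongly and the other weakly, so it tends to $\theta u$ weakly in $L^2_{loc}$. The local terms therefore converge, and the nonlocal terms converge by \eqref{weak}. This gives \eqref{wf1} and \eqref{wf2}, and Theorem \ref{main} is proved. \qed \\

\noindent{\bf Concluding remarks.} The exponential bound of Theorem \ref{main} can be improved by scaling to
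$$
\Vert w\Vert_{L^\infty([0,T],H^s_{uloc})}\lesssim N_0\,e^{\lambda}\,(1+T)^s .
$$
To see this, note that every $f\in\Cb$ satisfies $f=P_1*f+\int_0^1(\Lambda^{1-s}P_\tau)*\Lambda^sf\,d\tau$. Since $P_1(x)\lesssim(1+|x|)^{-3}$ and $\Vert\Lambda^{1-s}P_\tau\Vert_{L^1}\lesssim\tau^{s-1}$, it follows that $\Vert f\Vert_{L^\infty}\lesssim\Vert f\Vert_{\Lu}+\Vert\Lambda^sf\Vert_{L^\infty}$. Now let $\ell=1+T$. The function $\ell^{-s}w_\ep(\ell t,\ell x)$ is the solution of $(SQG)_{\ep/\ell}$ for the datum $\ell^{-s}w_0(\ell x)$. This datum has the same $M$, and its $\Lu$ norm is $\lesssim\Vert w_0\Vert_{\Lu}$. Proposition \ref{key} on the time interval $[0,1]$ therefore gives $|w_\ep|\lesssim N_0e^\lambda\ell^s$ on $[0,\ell]\times\RR^2$. We conclude by \eqref{c2}, letting $\ep\to0$.

As in \cite{L1}, the solution is obtained by compactness, and the proof says nothing about uniqueness.

\end{document}
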